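\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}
\title{Kahn's basis conjecture holds for random spanning trees of every graph and for random bases of vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In 1991, Kahn conjectured that from any $n\times n$ array of bases of a matroid of rank $n$ one can select one element per cell so that all rows and all columns become bases. Harvey recently disproved this, using spanning trees of a wheel. We show that counterexamples of this kind are rare in every graph. For any connected graph on $n+1$ vertices, an array of independent uniformly random spanning trees admits such a selection with probability at least $1-\exp(-n^{1/13})$, provided that $n$ exceeds an absolute constant. We prove the same for uniformly random bases of $\F_q^n$, and for random bases whose vectors have entries in a given finite set. More generally, the result holds for all regular matroids, all paving matroids and all dispersed matroids.
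\end{abstract}

\section{Introduction}

Kahn's basis conjecture (see \cite[p.~227]{huang-rota} and \cite{kahn}) is a common strengthening of two well-known statements about square arrays. Let $M$ be a matroid of rank $n$. An $n\times n$ array of elements of $M$ is a \emph{matroidal Latin square} (see \cite{kotlar-ziv}) if the entries of each row, and of each column, form a basis. We call an array $(B_{i,j})$ of sets of elements \emph{solvable} if there is a matroidal Latin square $(a_{i,j})$ with $a_{i,j}\in B_{i,j}$ for all $i$ and $j$.

\begin{conjecture}[Kahn's basis conjecture]\label{conj}
Every $n\times n$ array of bases of a matroid of rank $n$ is solvable.
\end{conjecture}

For uniform matroids this is the Dinitz conjecture, proved by Galvin \cite{galvin}. When $B_{i,j}$ depends only on $i$, it is Rota's basis conjecture. Buci\'c, Kwan, Pokrovskiy and Sudakov \cite{bkps} obtained a partial version of Conjecture \ref{conj}, in which about half of the rows are filled. Very recently, Harvey \cite{harvey} showed that the full conjecture fails for every $n\geq 4$. His bases are spanning trees, so the counterexamples can be realized over every field.

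This leaves the question of whether the conjecture is true for a typical array. For Rota's basis conjecture, the corresponding question was answered by Sauermann \cite{sauermann} for vector spaces over finite fields, and by K\"uhn \cite{kuhn} for spanning trees of complete graphs. Their theorems concern arrays that are constant along rows. The arguments rely on distributing the elements of each basis among the columns, and so they do not apply when every cell has its own basis.

Our first result answers the question for all graphic matroids. It makes no assumption on the density, degrees or expansion of the graph.

\begin{theorem}\label{thm-graph}
Let $n$ be sufficiently large, and let $G$ be any connected multigraph with $n+1$ vertices. Then an $n\times n$ array of independent uniformly random spanning trees of $G$ is solvable with probability at least $1-\exp(-n^{1/13})$.
\end{theorem}

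Our second result answers it for vector spaces. The choice $S=\F=\F_q$ gives uniformly random bases of $\F_q^n$.

\begin{theorem}\label{thm-vector}
Let $n$ be sufficiently large, let $\F$ be a field, and let $S\su\F$ be finite with $|S|\geq 2$. Choose each $B_{i,j}$ independently and uniformly among the bases of $\F^n$ contained in $S^n$. Then $(B_{i,j})$ is solvable with probability at least $1-\exp(-n^{1/13})$.
\end{theorem}

In both theorems the lower bound on $n$ is an absolute constant. Both are special cases of a result about matroids, for which we use the matroid form of a notion from \cite{sauermann}. All matroids below are finite. The \emph{corank} of a set $A$ in a matroid of rank $n$ is $n-\rk A$.

\begin{definition}
Let $0<c<1$. A matroid with ground set $E$ is \emph{$c$-dispersed} if, for each $k$, no flat of corank $k$ has more than $c^k|E|$ elements.
\end{definition}

\begin{theorem}\label{thm-main}
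Fix $0<c<1$, and let $n$ be sufficiently large in terms of $c$. Let $M$ be a matroid of rank $n$ satisfying one of the following conditions:
\begin{itemize}
\item[(a)] every circuit of $M$ has at least $n-\frac12\log_2 n$ elements;
\item[(b)] $M$ is regular;
\item[(c)] $M$ is $c$-dispersed.
\end{itemize}
Then an $n\times n$ array of independent uniformly random bases of $M$ is solvable with probability at least $1-\exp(-n^{1/13})$.
\end{theorem}

Case (a) contains all paving matroids. We do not obtain the result for arbitrary matroids, see Problem \ref{problem}.

\textit{Organization.} Section \ref{sect-tools} derives Theorems \ref{thm-graph} and \ref{thm-vector} from Theorem \ref{thm-main} and lists the results that we quote. Section \ref{sect-strategy} reduces Theorem \ref{thm-main} to three propositions, one for each case, which are proved in Sections \ref{sect-steps}, \ref{sect-regular} and \ref{sect-dispersed}. The proofs of three lemmas are deferred to Section \ref{sect-lemmas}, and Section \ref{sect-remarks} discusses what remains open.

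\section{Tools and preparations}\label{sect-tools}

\begin{proof}[Proof of Theorems \ref{thm-graph} and \ref{thm-vector} assuming Theorem \ref{thm-main}]
Take $c=1/2$. Graphic matroids are regular, which gives Theorem \ref{thm-graph}. For Theorem \ref{thm-vector} we use a standard observation (see \cite[Lemma 2.1]{sauermann}). A subspace of $\F^n$ of dimension $n-k$ projects injectively onto some $n-k$ coordinates, so it contains at most $|S|^{n-k}\leq 2^{-k}|S^n|$ points of $S^n$. Hence the vector matroid on $S^n$ has rank $n$ and is $(1/2)$-dispersed.
\end{proof}

From now on $M$ is a matroid of rank $n$ on a ground set $E$, and $n$ is large. Logarithms without a subscript are natural. A \emph{cell} is an element of $\{1,\dots,n\}^2$, a \emph{line} is a row or a column, and a \emph{diagonal} is a set of cells meeting every line exactly once.

We quote four theorems. The first is due to Anari, Oveis Gharan and Vinzant.

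\begin{theorem}[\cite{aov}]\label{thm-aov}
The polynomial $g(y)=\sum_{B}\prod_{e\in B}y_e$, where $B$ runs over the bases of a matroid on $E$, is log-concave on $\mathbb{R}_{>0}^E$.
\end{theorem}

The second is the fractional expectation-threshold theorem of Frankston, Kahn, Narayanan and Park, stated for spread distributions. Here $X_p$ denotes a random subset of $X$ that contains each element independently with probability $p$.

\begin{theorem}[\cite{fknp}]\label{thm-fknp}
There is an absolute constant $K$ with the following property. Let $\ell\geq 2$, and let $Z$ be a random $\ell$-element subset of a finite set $X$ such that $\Pr[Y\su Z]\leq\sigma^{|Y|}$ for all $Y\su X$. If $K\sigma\log\ell\leq p\leq 1$, then with probability at least $1/2$ the set $X_p$ contains a possible outcome of $Z$.
\end{theorem}

The third was proved by Jain and Pham and, independently, by Keevash.

\begin{theorem}[\cite{jain-pham,keevash}]\label{thm-latin}
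There is an absolute constant $C$ such that for every large $n$ there is a random Latin square $L$ of order $n$ satisfying
\[\Pr[L(z)=s_z\text{ for all }z\in J]\leq (C/n)^{|J|}\]
for every set $J$ of cells and all symbols $s_z\in\{1,\dots,n\}$.
\end{theorem}

The fourth is a form of Seymour's decomposition theorem (see also \cite[Chapter 13]{oxley}). Recall that $R_{10}$ has ten elements and rank five.

\begin{theorem}[\cite{seymour}]\label{thm-seymour}
Let $N$ be a $3$-connected regular matroid that is not graphic, cographic or isomorphic to $R_{10}$. Then its ground set has a partition $(X_1,X_2)$ with $|X_1|,|X_2|\geq 4$ and $\rk X_1+\rk X_2\leq\rk N+2$.
\end{theorem}

Let $B$ be a uniformly random basis of $M$. The \emph{weight} of $e\in E$ is $x(e)=\Pr[e\in B]$, and we put $x(A)=\sum_{e\in A}x(e)$. Every non-loop has positive weight. Since $x(A)=\mathbb{E}|B\cap A|$, we have
\begin{equation}\label{eq-weight}
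x(E)=n\qquad\text{and}\qquad x(E\sm F)\geq n-\rk F\quad\text{for every flat }F.
\end{equation}
Weights always refer to $M$, even when we work in a minor of $M$.

\begin{lemma}\label{lem-miss}
For every $A\su E$ we have $\Pr[B\cap A=\varnothing]\leq \exp(-x(A))$.
\end{lemma}
\begin{proof}
The gradient of $\log g$ at the all-ones vector $\mathbf{1}$ is $(x(e))_{e\in E}$. By Theorem \ref{thm-aov}, every positive vector $y$ therefore satisfies $\log (g(y)/g(\mathbf 1))\leq\sum_e x(e)(y_e-1)$. Take $y_e=\varepsilon$ for $e\in A$ and $y_e=1$ otherwise, and let $\varepsilon\to0$.
\end{proof}

\section{Proof strategy for Theorem \ref{thm-main}}\label{sect-strategy}

We first ignore the given bases and construct a random matroidal Latin square in which no partial assignment of elements to cells is too likely. Theorem \ref{thm-fknp} and Lemma \ref{lem-miss} then show that random bases contain one of its outcomes.

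The square is built along a chain of flats. After each step, the entries placed so far span the same flat in all $2n$ lines. A step that raises the rank by $r$ fills $r$ diagonals, and these diagonals are supplied by Theorem \ref{thm-latin}. The following definition measures how much a step favours particular elements, compared with their weights.

\begin{definition}\label{def-cost}
Let $F\subsetneq F'$ be flats of $M$, and let $r=\rk F'-\rk F$. The step $(F,F')$ has \emph{cost at most $\Lambda$} if there are functions $\varphi_1,\dots,\varphi_r\colon F'\sm F\to[0,\infty)$, with $\sum_{s}\varphi_s(e)\leq\Lambda x(e)$ for all $e$, such that the following holds. For any pairwise disjoint diagonals $P_1,\dots,P_r$, there is a random assignment of elements $a_z\in F'\sm F$ to the cells $z\in P_1\cup\dots\cup P_r$ with these two properties.
\begin{itemize}
\item[(i)] In each line, the $r$ assigned elements are distinct and independent in $M/F$.
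\item[(ii)] Write $s(z)$ for the index with $z\in P_{s(z)}$. For all $J\su P_1\cup\dots\cup P_r$ and all $e_z\in F'\sm F$,
\[\Pr[a_z=e_z\text{ for all }z\in J]\leq\prod_{z\in J}\varphi_{s(z)}(e_z).\]
\end{itemize}
\end{definition}

Different steps of a chain use disjoint sets of elements, so their costs do not accumulate. This is the content of the next lemma, which we prove in Section \ref{sect-lemmas}.

\begin{lemma}\label{lem-chain}
Let $\cl(\varnothing)=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_m=E$ be flats such that each step $(F_{h-1},F_h)$ has cost at most $\Lambda$. Then an array of independent uniformly random bases of $M$ is solvable with probability at least $1-2^{-u}$, where $u=\lfloor n/(4KC\Lambda\log n)\rfloor$.
\end{lemma}

It remains to find steps whose cost is noticeably smaller than $n$.

\begin{proposition}\label{prop-girth}
In case (a) of Theorem \ref{thm-main}, for every flat $F\neq E$ there is a step $(F,F')$ of cost at most $24n^{11/12}$.
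\end{proposition}

\begin{proposition}\label{prop-regular}
In case (b) of Theorem \ref{thm-main}, for every flat $F\neq E$ there is a step $(F,F')$ of cost at most $24n^{11/12}$.
\end{proposition}

\begin{proposition}\label{prop-dispersed}
In case (c) of Theorem \ref{thm-main}, the step $(\cl(\varnothing),E)$ has cost at most $24n^{11/12}$.
\end{proposition}

In each case these propositions give a chain as in Lemma \ref{lem-chain} with $\Lambda=24n^{11/12}$. Then $u=\lfloor n^{1/12}/(96KC\log n)\rfloor$, so $2^{-u}\leq\exp(-n^{1/13})$ for large $n$. This yields Theorem \ref{thm-main}.

\section{Lemmas for bounding the cost of a step}\label{sect-steps}

All our assignments are produced one cell at a time. It is convenient to allow the procedure to abort.

\begin{lemma}\label{lem-procedure}
Let $F,F',r$ be as in Definition \ref{def-cost}, and let $\psi_1,\dots,\psi_r\colon F'\sm F\to[0,\infty)$ satisfy $\sum_s\psi_s(e)\leq\Lambda x(e)$ for all $e$. Suppose that for any disjoint diagonals $P_1,\dots,P_r$ there is a random procedure that fills their cells with elements of $F'\sm F$ in a fixed order, such that:
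\begin{itemize}
\item given any history, the current cell $z$ receives $e$ with probability at most $\psi_{s(z)}(e)$;
\item the procedure aborts with probability at most $1/2$, and otherwise its output satisfies (i).
\end{itemize}
Then $(F,F')$ has cost at most $2\Lambda$.
\end{lemma}
\begin{proof}
By successive conditioning, the probability that every $z\in J$ is filled and receives $e_z$ is at most $\prod_{z\in J}\psi_{s(z)}(e_z)$. Now condition on not aborting. For non-empty $J$ this loses a factor of at most $2\leq 2^{|J|}$, so (ii) holds with $\varphi_s=2\psi_s$.
\end{proof}

A greedy procedure works whenever two smaller flats cannot cover most of the available weight.

\begin{lemma}\label{lem-greedy}
Let $F,F',r$ be as in Definition \ref{def-cost}, and put $w=x(F'\sm F)$. Suppose that $x(H\sm F)\leq w/3$ for every flat $H$ with $F\su H\subsetneq F'$. Then $(F,F')$ has cost at most $6r/w$. In particular, if $P$ is a parallel class of $M/F$, then $(F,F\cup P)$ has cost at most $6/x(P)$.
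\end{lemma}
\begin{proof}
Fill the cells in any fixed order. At a cell $z$, let $H$ be the flat spanned by $F$ and the earlier entries in the row of $z$. Define $H'$ in the same way for its column. Both flats are strictly contained in $F'$, so $x(F'\sm(H\cup H'))\geq w/3$. Choose $a_z$ from $F'\sm(H\cup H')$ with probability proportional to its weight. The output satisfies (i), and Lemma \ref{lem-procedure} applies with $\psi_s(e)=3x(e)/w$.

For the last assertion, note that $F\cup P$ is a flat of rank $\rk F+1$. The only flat to check is then $H=F$.
\end{proof}

For the rest of the paper, put
\[t=n^{1/12}\qquad\text{and}\qquad \tau=t/n=n^{-11/12}.\]
By Lemma \ref{lem-greedy}, a parallel class of $M/F$ of weight at least $\tau$ gives a step of cost at most $6n^{11/12}$. When proving Propositions \ref{prop-girth} and \ref{prop-regular}, we may therefore assume that
\begin{equation}\label{eq-light}
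\text{every parallel class of $M/F$ has weight less than $\tau$.}
\end{equation}
Note that $M/F$ has no loops, since $F$ is a flat.

\begin{proof}[Proof of Proposition \ref{prop-girth}]
Let $N=M/F$, $r=n-\rk F$ and $k=\lfloor\frac12\log_2n\rfloor$. A circuit of $N$ together with a basis of $F$ is dependent in $M$. Hence every circuit of $N$ has at least $r-k$ elements.

Start with $H_0=E\sm F$. As long as the restriction $N|H_j$ has a hyperplane of weight more than $x(H_j)/3$, let $H_{j+1}$ be such a hyperplane. Then $H_j$ is a flat of $N$ of rank $r-j$, and $x(H_j)\geq 3^{-j}r>0$ by (\ref{eq-weight}).

Suppose that we reach $j=k+2$. A circuit inside $H_j$ would have at most $r-k-1$ elements, so $H_j$ is independent. Thus $x(H_j)\leq r\tau$ by (\ref{eq-light}). This is impossible, because $3^{-k-2}\geq n^{-4/5}/9>\tau$.

The process therefore stops at some $j\leq k+1$. Lemma \ref{lem-greedy} applies to $F'=F\cup H_j$ and gives cost at most $6r/x(H_j)\leq 6\cdot 3^{k+1}\leq 18n^{4/5}$.
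\end{proof}

\section{Regular matroids: proof of Proposition \ref{prop-regular}}\label{sect-regular}

The greedy procedure can get stuck in a graph. At the last cell, the row and the column each need an edge across a certain cut, and the two cuts may have no edge in common. To prevent this, we build trees in which any two lines share part of a star. A different use of stars as starting pieces for trees appears in \cite{kuhn}.

We need two lemmas, both proved in Section \ref{sect-lemmas}. The first will let us pass to a graph, and the second finds a suitable configuration in that graph.

\begin{lemma}\label{lem-basic}
Let $N$ be a non-empty simple regular matroid with non-negative weights $w$ of total at least $\rk N$. Then there is a non-empty set $X$ with $w(X)\geq(\rk X)/3$ such that $N|X$ is graphic, cographic or isomorphic to $R_{10}$.
\end{lemma}

\begin{lemma}\label{lem-star}
Let $\Gamma$ be a simple graph with at most $n+1$ vertices and minimum degree at least $n/(12t)$. Then there are a vertex $o$ and disjoint non-empty sets $U,R\su V(\Gamma)\sm\{o\}$ such that:
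\begin{itemize}
\item $|R|\leq 2t^4$;
\item every vertex of $U$ is adjacent to $o$ and has at least $t$ neighbours in $R$;
\item every vertex of $R$ has at least $t^{10}/400$ neighbours in $U$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-regular}]
Let $N$ be the simplification of $M/F$. Its elements are the parallel classes of $M/F$, and we give a class $P$ the weight $w(P)=x(P)$. The matroid $N$ is regular, and by (\ref{eq-weight}) we may apply Lemma \ref{lem-basic}. Let $X$ be the resulting set, and let $k=\rk_N X$.

A simple cographic matroid of rank $k$ has at most $3k$ elements (this is the usual edge count for graphs without cuts of size one or two). The same bound holds for $R_{10}$. In these cases some element of $X$ would have weight at least $1/9$, contrary to (\ref{eq-light}). So $N|X$ is the cycle matroid of a connected simple graph with $k+1\leq n+1$ vertices, and its total weight is at least $k/3\geq(k+1)/6$.

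Delete all edges of weight less than $1/(6n)$. This removes weight at most $\binom{k+1}{2}/(6n)\leq(k+1)/12$. By (\ref{eq-light}), at least $(k+1)/(12\tau)$ edges remain. Hence there is a subgraph $\Gamma$ of minimum degree at least $1/(12\tau)=n/(12t)$ in which every edge has weight at least $1/(6n)$.

Take $o,U,R$ from Lemma \ref{lem-star}, and let $W=\{o\}\cup U\cup R$. Let $F'$ be the flat of $M$ spanned by $F$ and the parallel classes that form the edges of $\Gamma[W]$. Since $\Gamma[W]$ is connected, we have $\rk F'-\rk F=|U|+|R|$. We may thus index the diagonals in Definition \ref{def-cost} as $P_y$ with $y\in U\cup R$.

To \emph{place} an edge $P$ in a cell $z$ means to choose $a_z=e\in P$ with probability $x(e)/w(P)$. This probability is at most $6nx(e)$. Our procedure has two phases.
\begin{enumerate}
\item For each $v\in U$ and each $z\in P_v$, independently choose a uniformly random neighbour $y$ of $v$ in $R\cup\{o\}$, and place the edge $vy$ in $z$.
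\item For each $y\in R$ and each $z=(i,j)\in P_y$, let $U_z$ be the set of neighbours $v\in U$ of $y$ such that the edge $vo$ was placed both in the cell of $P_v$ in row $i$ and in the cell of $P_v$ in column $j$. If $|U_z|<t$, abort. Otherwise choose $v\in U_z$ uniformly at random and place the edge $yv$ in $z$.
\end{enumerate}

Suppose that the procedure does not abort, and consider the $|W|-1$ edges placed in some line. They join every $y\in R$ to $o$ by a path of length two, and they join every $v\in U$ to a vertex of $R\cup\{o\}$. So they form a spanning tree of $\Gamma[W]$, and (i) holds.

Next we bound the probability of aborting. Fix $y\in R$ and $z=(i,j)\in P_y$. For $v\in U$, the cells of $P_v$ in row $i$ and in column $j$ are different, because $z\notin P_v$. Thus each neighbour $v\in U$ of $y$ lies in $U_z$ with probability at least $(|R|+1)^{-2}\geq 1/(9t^8)$. These events are independent for different $v$, and $\mathbb{E}|U_z|\geq t^2/3600$. By the Chernoff bound, $\Pr[|U_z|<t]\leq\exp(-\Omega(t^2))$. A union bound over at most $n^2$ cells shows that the procedure aborts with probability $o(1)$.

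Finally, for every $y\in U\cup R$, the edge placed in a cell of $P_y$ is chosen uniformly from at least $t$ edges incident with $y$. So we can take $\psi_y(e)=6nx(e)/t$ if the parallel class of $e$ is an edge of $\Gamma[W]$ incident with $y$, and $\psi_y(e)=0$ otherwise. An edge has two ends, so $\sum_y\psi_y(e)\leq 12nx(e)/t$. By Lemma \ref{lem-procedure}, the cost is at most $24n/t=24n^{11/12}$.
\end{proof}

\section{Dispersed matroids: proof of Proposition \ref{prop-dispersed}}\label{sect-dispersed}

In this section $M$ is $c$-dispersed, and implicit constants may depend on $c$. Let $\pi=x/n$, which is the distribution of the first element of a uniformly random ordered basis. Put $c'=\prod_{i\geq1}(1-c^i)>0$.

We compare $\pi$ with the uniform distribution, following \cite[Lemma 4.1]{sauermann}. Adding one element at a time shows that an independent sequence of length $j$ has between $c'|E|^{n-j}$ and $|E|^{n-j}$ extensions to an ordered basis. Taking $j=0$ and $j=1$ gives $c'/|E|\leq\pi(e)\leq1/(c'|E|)$ for every non-loop $e$. With $\eta=c'(1-c)$, it follows that every flat $H$ of corank $j\geq1$ satisfies
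\begin{equation}\label{eq-pi}
\pi(H)\leq c^j/c'\qquad\text{and}\qquad\pi(E\sm H)\geq\eta.
\end{equation}

Lemma \ref{lem-greedy} need not apply here, since two hyperplanes can cover $E$. For example, every vector in $\{-1,1\}^n$ satisfies $v_1=v_2$ or $v_1=-v_2$. We show that such pairs of hyperplanes are unlikely to arise. Put
\[k=\lceil n^{1/4}\rceil,\qquad m=\lceil n^{3/2}\rceil,\qquad\gamma=1/(4m).\]

\begin{lemma}\label{lem-pair}
Let $Y$ and $Y'$ be sequences of length $n-k$, all of whose terms are sampled independently from $\pi$. With probability $1-o(n^{-2})$, both sequences have rank $n-k$, and all proper flats $H\supseteq Y$ and $H'\supseteq Y'$ satisfy $\pi(E\sm(H\cup H'))\geq\gamma$.
\end{lemma}
\begin{proof}
By (\ref{eq-pi}), each term is spanned by the earlier terms of its sequence with probability at most $c^k/c'$. So the rank condition fails with probability at most $2nc^k/c'=o(n^{-2})$.

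Let $\mathcal{A}$ be the event that $\rk Y=n-k$ and that some proper flats $H\supseteq Y$ and $H'\supseteq Y'$ satisfy $\pi(E\sm(H\cup H'))<\gamma$. To bound $\Pr[\mathcal A]$, let $Q$ be the set of elements obtained from $m$ further independent samples from $\pi$. Let $\mathcal{E}$ be the event that $\rk Y=n-k$ and that there is a flat $H\supseteq Y$ with
\[\rk(Q\sm H)\geq n-k\qquad\text{and}\qquad\rk\big((Q\sm H)\cup Y'\big)<n.\]

We first claim that $\Pr[\mathcal E]\geq\Pr[\mathcal A]/2$. Fix an outcome of $(Y,Y')$ in $\mathcal A$, and fix flats $H,H'$ that witness this. With probability at least $1-m\gamma=3/4$ we have $Q\su H\cup H'$. In that case $(Q\sm H)\cup Y'$ lies in the proper flat $H'$.

Now reveal the samples forming $Q$ one by one. As long as those outside $H$ span a flat of corank more than $k$, that flat has $\pi$-measure at most $\eta/2$ by (\ref{eq-pi}). The next sample then avoids both this flat and $H$ with probability at least $\eta/2$. Therefore
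\[\Pr[\rk(Q\sm H)<n-k]\leq\Pr[\Bin(m,\eta/2)<n]\leq1/4,\]
and the claim follows.

To bound $\Pr[\mathcal E]$, fix $Y$ with $\rk Y=n-k$, and fix $Q$. For a flat $H\supseteq Y$, extend $Y$ to a basis $Y\cup I$ of $Y\cup(Q\cap H)$. Then $I\su Q$, $|I|\leq k$ and $Q\cap H=Q\cap\cl(Y\cup I)$. Hence there are at most $(m+1)^k$ possibilities for the set $A=Q\sm H$.

Fix such a set $A$ with $\rk A\geq n-k$, and add the terms of $Y'$ to it one by one. Until the rank reaches $n$, each term raises it with probability at least $\eta$, by (\ref{eq-pi}). Consequently
\[\Pr[\mathcal E]\leq(m+1)^k\cdot\Pr[\Bin(n-k,\eta)<k]\leq\exp\big(O(n^{1/4}\log n)-\Omega(n)\big)=o(n^{-2}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-dispersed}]
Let $P_1,\dots,P_n$ be disjoint diagonals. First fill the cells of $P_1,\dots,P_{n-k}$ with independent samples from $\pi$. For each empty cell $(i,j)$, the filled cells of row $i$ are disjoint from those of column $j$. Their entries therefore form a pair $(Y,Y')$ as in Lemma \ref{lem-pair}. Abort if the conclusion of that lemma fails for some empty cell. This has probability $o(1)$.

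Otherwise, the entries in each line are independent, and we fill the remaining cells in a fixed order. At a cell $z$, the earlier entries of its row and its column span proper flats $H$ and $H'$, and $\pi(E\sm(H\cup H'))\geq\gamma$. Sample $a_z$ from $\pi$ conditioned on $E\sm(H\cup H')$. The output satisfies (i).

We apply Lemma \ref{lem-procedure} with $\psi_s=\pi$ for $s\leq n-k$ and $\psi_s=\pi/\gamma$ for $s>n-k$. Since $\pi=x/n$, the cost is at most $2(n+4km)/n=O(n^{3/4})$.
\end{proof}

\section{Proof of Lemmas \ref{lem-chain}, \ref{lem-basic} and \ref{lem-star}}\label{sect-lemmas}

\begin{proof}[Proof of Lemma \ref{lem-chain}]
We may assume that $u\geq1$. Index the functions of the step $(F_{h-1},F_h)$ as $\varphi_s$ with $\rk F_{h-1}<s\leq\rk F_h$, and extend them by zero to all of $E$. The sets $F_h\sm F_{h-1}$ are disjoint, so $\sum_{s=1}^n\varphi_s(e)\leq\Lambda x(e)$ for every $e\in E$.

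Sample a Latin square $L$ as in Theorem \ref{thm-latin}, and let $P_s=L^{-1}(s)$. Given $L$, fill the diagonals belonging to each step as in Definition \ref{def-cost}, independently for different steps. By (i), step $h$ contributes a basis of $(M|F_h)/F_{h-1}$ to every line. So the result $(a_z)$ is a matroidal Latin square. Put $\theta=C\Lambda/n$. Summing over the possible symbols in a set $J$ of cells, we get
\begin{equation}\label{eq-spread}
\Pr[a_z=e_z\text{ for all }z\in J]\leq\sum_{(s_z)_{z\in J}}\Big(\frac Cn\Big)^{|J|}\prod_{z\in J}\varphi_{s_z}(e_z)\leq\prod_{z\in J}\theta x(e_z).
\end{equation}

To apply Theorem \ref{thm-fknp}, we make this bound uniform. Let $b$ be the number of bases of $M$, so that exactly $bx(e)$ bases contain $e$. Let $X$ be the set of triples $(z,e,D)$, where $z$ is a cell, $D$ is a basis and $e\in D$. Given $(a_z)$, choose for each $z$ a basis $D_z\ni a_z$, uniformly and independently. Let $Z$ be the set of the $n^2$ triples $(z,a_z,D_z)$.

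By (\ref{eq-spread}), we have $\Pr[Y\su Z]\leq(\theta/b)^{|Y|}$ for all $Y\su X$ (the probability is zero if two triples of $Y$ have the same cell). Put $p=2K(\theta/b)\log n$. Then $u=\lfloor1/(2pb)\rfloor$, and in particular $p\leq1/2$.

Let $X'$ be the union of $u$ independent copies of $X_p$. For each cell $z$, let $A_z$ be the set of all $e$ such that $(z,e,D)\in X'$ for some $D$. By Theorem \ref{thm-fknp}, the array $(A_z)$ is solvable with probability at least $1-2^{-u}$. The sets $A_z$ are independent. Moreover, Lemma \ref{lem-miss} shows that every $A\su E$ satisfies
\begin{equation}\label{eq-compare}
\Pr[A_z\cap A=\varnothing]=(1-p)^{ubx(A)}\geq\exp(-2pubx(A))\geq\exp(-x(A))\geq\Pr[B\cap A=\varnothing],
\end{equation}
where $B$ is a uniformly random basis.

Now replace the sets $A_z$ by independent uniformly random bases, one cell at a time. When treating the cell $z$, condition on the current sets in all other cells. Let $A$ consist of those $e$ for which some matroidal Latin square has $e$ in cell $z$ and takes all its other entries from these sets. The array is solvable precisely when the set in cell $z$ meets $A$. By (\ref{eq-compare}), the replacement does not decrease the probability of this event. After $n^2$ replacements the lemma follows.
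\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-basic}]
Define $f(1)=1$, $f(2)=2$ and $f(k)=3k-6$ for $k\geq3$, so that $k\leq f(k)\leq3k$. Let $X$ be an inclusion-minimal non-empty set with $w(X)\geq f(\rk X)/3$. Such a set exists, since the whole ground set satisfies this inequality. Put $k=\rk X$, and note that $w(X)\geq k/3$.

Suppose that $N|X$ is not graphic, cographic or isomorphic to $R_{10}$. Regular matroids of rank at most three are graphic, so $k\geq4$. If $N|X$ is not $3$-connected, it has a $j$-separation $(X_1,X_2)$ with $j\in\{1,2\}$, so that $|X_1|,|X_2|\geq j$. Otherwise let $j=3$ and take $(X_1,X_2)$ from Theorem \ref{thm-seymour}. Write $k_i=\rk X_i$, where $k_1\geq k_2$.

In a simple binary matroid, two elements have rank two, and four elements have rank at least three. Thus in all cases
\[k_2\geq j\qquad\text{and}\qquad k_1+k_2\leq k+j-1.\]
If $k_1\leq2$, then $f(k_1)+f(k_2)\leq4\leq f(k)$. If $k_1\geq3$, we use that $k_2\geq j$ implies $f(k_2)\leq3k_2-2j$, and obtain
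\[f(k_1)+f(k_2)\leq3(k+j-1)-6-2j=3k-9+j\leq f(k).\]
Hence $w(X_1)+w(X_2)\geq (f(k_1)+f(k_2))/3$. One of the two parts then contradicts the minimality of $X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-star}]
Let $d=n/(12t)=t^{11}/12$, and let $o$ be any vertex. Form a bipartite graph whose left side is a copy of the neighbourhood of $o$ and whose right side is a copy of $V(\Gamma)\sm\{o\}$, with adjacency taken from $\Gamma$. It has at most $2n$ vertices and at least $d(d-1)$ edges. So it has a subgraph of minimum degree at least $d(d-1)/(2n)\geq t^{10}/300$. Let $U'$ and $R'$ be the left and right sides of this subgraph, regarded as (possibly overlapping) subsets of $V(\Gamma)$.

Put each vertex of $R'$ into $R$ independently with probability $t^4/n$. Then $\mathbb{E}|R|\leq t^4$, and each vertex of $U'$ has at least $t^2/300$ neighbours in $R$ in expectation. By the Chernoff bound and a union bound, there is an outcome in which $|R|\leq2t^4$ and every vertex of $U'$ has at least $t$ neighbours in $R$. In particular, $R\neq\varnothing$.

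Let $U=U'\sm R$. Every vertex of $R$ has at least $t^{10}/300-2t^4\geq t^{10}/400$ neighbours in $U$. Thus $U\neq\varnothing$, and all the required properties hold.
\end{proof}

\section{Concluding remarks}\label{sect-remarks}

Lemma \ref{lem-chain} holds for every matroid, and it applies beyond the three classes in Theorem \ref{thm-main}. Suppose, for instance, that $M$ has a basis all of whose elements have weight at least $n^{-11/12}$. Every proper flat misses one of these elements, so Lemma \ref{lem-greedy} provides a chain of rank-one steps, each of cost at most $6n^{11/12}$. The conclusion of Theorem \ref{thm-main} therefore also holds for all matroids with at most $n^{23/12}$ elements whose automorphism group is transitive on the ground set.

We have not been able to remove the assumptions on $M$ altogether.

\begin{problem}\label{problem}
Is an $n\times n$ array of independent uniformly random bases solvable with probability $1-o(1)$, uniformly over all matroids of rank $n$?
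\end{problem}

For a positive answer, it would be enough to find a step of cost $o(n/\log n)$ from every proper flat of every matroid. Binary matroids are a natural next case, since they include both the graphic matroids of Theorem \ref{thm-graph} and the spaces $\F_2^n$ of Theorem \ref{thm-vector}, which we treated by different procedures.

Our argument uses the independence of all $n^2$ bases when it replaces the sets $A_z$ cell by cell. It therefore says nothing about Rota's basis conjecture, where a single basis serves an entire row.

\end{document}
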